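\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\CC}{{\mathbb C}}

\begin{document}

\title[Two non-conjugate embeddings of $S_3\times\ZZ_2$]
{Two non-conjugate embeddings of $S_3\times \ZZ_2$ into the Cremona
group: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Iskovskikh proved that the natural actions of $S_3\times\ZZ_2$ on the
plane and on the two-dimensional torus define non-conjugate subgroups
of the Cremona group. We give a short self-contained proof, which
compares degrees of polynomials in two variables and uses no theory of
surfaces.
\end{abstract}

\maketitle

\section{Introduction and the main result}

\subsection{}\label{actions}
Let $G=S_3\times\ZZ_2$, and let $\tau$ generate its center $\ZZ_2$. The
group $G$ acts on the following two rational surfaces in $\CC^3$, with
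$S_3$ permuting the coordinates $x,y,z$.

\begin{description}
\item[(I) The plane $P$, $x+y+z=0$]
here $\tau(x,y,z)=(-x,-y,-z)$.
\item[(II) The torus $T$, $xyz=1$]
here $\tau(x,y,z)=(x^{-1},y^{-1},z^{-1})$.
\end{description}

Each action defines, up to conjugation, a subgroup of the Cremona group
$Cr_2(\CC)$. We give a new proof of the following result of
Iskovskikh~\cite{Isk1},~\cite{Isk2}.

\subsubsection{}\label{main}
{\bf Proposition.} {\it The subgroups of $Cr_2(\CC)$ defined by
{\rm (I)} and {\rm (II)} are not conjugate. That is, no birational map
$P\dashrightarrow T$ is $G$-equivariant, even after one of the actions
is twisted by an automorphism of $G$.}

\subsection{Commentary}
The group $G$ is the Weyl group of type $\mathbb G_2$, and (II) and (I)
are its actions on a maximal torus and on the Lie algebra of that
torus. Lemire, Popov and Reichstein deduce from
proposition~\ref{main} that $\mathbb G_2$ is not a Cayley group
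\cite[Proposition 9.10]{LPR}.

The earlier proofs known to us are of two kinds. The original one runs
the equivariant Sarkisov program: it finds the short orbits on several
models of $T$ and goes through the classification of links
in~\cite{Isk3}. By the same method, Pinardin, Sarikyan and
Yasinsky~\cite{PSY} have found all linearizable finite subgroups of
$Cr_2(\CC)$.

A shorter proof, and the closest to ours, is due to Hassett, Kresch and
Tschinkel \cite[Section 7.6]{HKT}; see also \cite[Section 6]{KT2}, and
\cite[Section 2]{CTZ} for a streamlined form of the invariant. There
one compactifies both surfaces, blows them up to a standard form, and
reads off from the stabilizers a class in the equivariant Burnside
group. That this class is a birational invariant is a theorem
of~\cite{KT1}, proved by factoring birational maps into blow-ups and
blow-downs. The classes differ because the model of $P$ contains two
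rational curves that are fixed pointwise by $\tau$ and carry a faithful
action of $S_3$, while the model of $T$ contains only one.

We owe to~\cite{HKT} this idea of playing two curves against one, and
to~\cite{Isk2} the quadric model of $T$. The new step is
lemma~\ref{unique}, which computes the relevant invariant valuations of
$\CC(T)$ directly from one equation. It replaces the projective models,
the analysis of stabilizers, the factorization of birational maps and
the invariance theorem. None of the results just quoted is used below.

\subsection{}
A \emph{valuation} of a field $K\supset\CC$ will mean a homomorphism
$v\colon K^*\to\ZZ$ that vanishes on $\CC^*$ and satisfies
$v(f+h)\geq\min(v(f),v(h))$, where $v(0)=\infty$. Recall that if one
term of a sum has smaller value than all the others, then the sum has
that value. We call $v$ \emph{invariant} under a group of automorphisms
of $K$ if $v(gf)=v(f)$ for all $g$ in the group and all $f\in K$.

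\medskip

{\bf The case (I).} Let $u=(u_1,u_2)$ be linear coordinates on a plane.
For a nonzero polynomial $F(u)$, let $v_0(F)$ be the lowest degree of
its monomials, and let $v_\infty(F)$ be minus the highest degree. These
functions extend to valuations of $\CC(u_1,u_2)$, invariant under all
invertible linear substitutions. For both $v=v_0$ and $v=v_\infty$,
\begin{equation}\label{odd}
f(-u)=-f(u)\neq 0\quad\Longrightarrow\quad v(f)\ \text{is odd}.
\end{equation}
Indeed, write $f=F/H$ with polynomials $F$ and $H$. Comparing the forms
of lowest, or of highest, degree in $F(-u)H(u)=-F(u)H(-u)$ gives
$(-1)^{v(F)}=-(-1)^{v(H)}$.

\medskip

{\bf The case (II).} Let $K=\CC(T)$. Consider the Cayley transforms
$$
a=\frac{x+1}{x-1},\qquad b=\frac{y+1}{y-1},\qquad c=\frac{z+1}{z-1}.
$$
They generate $K$, since $x=(a+1)/(a-1)$ and so on. The group $S_3$
permutes them, and $\tau$ changes their signs. The equation $xyz=1$
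becomes $(a+1)(b+1)(c+1)=(a-1)(b-1)(c-1)$, that is, $ab+bc+ca=-1$. With
$\lambda=e^{2\pi i/3}$, put
$$
s=a+b+c,\qquad p=a+\lambda b+\lambda^2c,\qquad q=a+\lambda^2b+\lambda c.
$$
Then $K=\CC(s,p,q)$ and $pq=s^2-3(ab+bc+ca)$, so
\begin{equation}\label{quadric}
pq=s^2+3.
\end{equation}
The substitutions $\iota\colon(a,b,c)\mapsto(a,c,b)$ and
$\sigma\colon(a,b,c)\mapsto(c,a,b)$ belong to $S_3$, and
\begin{equation}\label{action}
\iota p=q;\qquad \sigma s=s,\quad \sigma p=\lambda p;\qquad
\tau s=-s,\quad \tau p=-p.
\end{equation}
The field $K$ has transcendence degree $2$. Hence $p\neq0$, as
otherwise $q=\iota p=0$ and $K=\CC(s)$. Now \eqref{quadric} gives
$K=\CC(s,p)$, so $s$ and $p$ are algebraically independent. We write
$\deg$ for the total degree in $s,p$, extended to $K^*$ by
$\deg(F/H)=\deg F-\deg H$.

\subsubsection{}\label{unique}
{\bf Lemma.} {\it Let $v$ be a $G$-invariant valuation of $K$ with
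$v(s)\neq0$ and $v(p)\neq0$. Then $v=m\deg$ for some integer $m<0$.}

\medskip

{\bf Proof.} Put $m=v(s)$. Since $v(q)=v(\iota p)=v(p)$,
equation~\eqref{quadric} gives
$$
2v(p)=v(s^2+3).
$$
If $m>0$, the right-hand side is $0$, contrary to $v(p)\neq0$. So
$m<0$, the right-hand side is $2m$, and $v(p)=m$.

Every nonzero linear form $l=\alpha s+\beta p$, with
$\alpha,\beta\in\CC$, has value $m$. This is clear if $\beta=0$. If
$\beta\neq0$, then $l-\sigma l=(1-\lambda)\beta p$ has value $m$, and
$$
m\leq v(l)=\min\bigl(v(l),v(\sigma l)\bigr)\leq v(l-\sigma l)=m.
$$

A nonzero form of degree $d>0$ in $s,p$ is a product of $d$ linear
forms, so it has value $md$. As $m<0$, the top form of a nonzero
polynomial $F(s,p)$ has smaller value than its other homogeneous
components. Therefore $v(F)=m\deg F$, and the same follows for
quotients of polynomials. \qed

\section{Proof of the main result}

\subsection{}\label{proof}
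Assume that the two subgroups are conjugate. Then $K=\CC(T)$ can be
identified with $\CC(P)=\CC(u_1,u_2)$ in such a way that $G$ becomes
the group of linear substitutions given by (I). Since $\tau$ is the
only nontrivial central element of $G$, it becomes $u\mapsto-u$.

The valuations $v_0$ and $v_\infty$ are now $G$-invariant valuations of
$K$. By \eqref{odd} and \eqref{action}, their values on $s$ and $p$ are
odd, hence nonzero. By lemma~\ref{unique}, both are negative multiples
of $\deg$, so they have the same sign on every element of $K^*$. But
$$
v_0(u_1)=1,\qquad v_\infty(u_1)=-1.
$$
This contradiction proves proposition~\ref{main}. \qed

\subsection{Commentary}
Geometrically, $v_0$ and $v_\infty$ are the orders of vanishing along
the exceptional curve over the origin of $P$ and along the line at
infinity, while $-\deg$ is the order along the conic at infinity of the
quadric~\eqref{quadric}. These are the curves counted in~\cite{HKT}.

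In \ref{proof} we needed only that $G$ acts linearly on $u_1,u_2$, with
$\tau$ acting as $-1$. This holds in a suitable affine chart for every
embedding $G\subset PGL_3(\CC)$. Indeed, $\tau$ is conjugate to
$\mathrm{diag}(1,-1,-1)$, and $G$ preserves its isolated fixed point
and its line of fixed points. So the same argument shows that the
subgroup (II) is not conjugate to any subgroup of $PGL_3(\CC)$.

Finally, the proof is unchanged over any algebraically closed field of
characteristic different from $2$ and $3$, with $\lambda$ a primitive
cube root of unity. By extension of scalars, proposition~\ref{main}
holds over every field of such characteristic.

\end{document}
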